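\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Noether-Lefschetz loci and Pell's equation]{Density of
Noether-Lefschetz loci of polarized irreducible holomorphic symplectic
varieties via Pell's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14J28, 14C22, 11E12}

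\begin{document}

\begin{abstract}
Mongardi and Pacienza deduced from the equidistribution theorem of
Clozel-Ullmo that, in a connected moduli space of marked polarized
irreducible holomorphic symplectic varieties, the locus where the Picard
group contains a given lattice of rank at most $b_2-3$ is empty or dense.
This note gives a short proof whose only arithmetic input is the
solvability of Pell's equation. The proof covers lattice polarizations,
as well as orbits under any finite index subgroup of the orthogonal group.
\end{abstract}

\maketitle

\section{Introduction}

Anan'in and Verbitsky \cite{AV} and Markman and Mehrotra \cite{MM} proved
that certain divisors, on which a given class stays algebraic, are dense
in the moduli spaces of irreducible holomorphic symplectic (IHS)
manifolds. Mongardi and Pacienza \cite{MP} then obtained a polarized
counterpart in arbitrary codimension. They derived it from the theorem of
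Clozel and Ullmo \cite{CU} on special subvarieties of Shimura varieties,
which rests on Ratner's theory of unipotent flows. Our aim is to prove
their result by elementary means. In its basic form it reads as follows
(the notation is explained in Section 2).

\begin{thm}[{cf.\ \cite[Theorem 1.1]{MP}}]\label{thm:intro}
Let $(X,H)$ be a primitively polarized IHS variety, let
$\Lambda=H^2(X,\Z)$, and let $\fM^0$ be a connected component of the
moduli space of its marked polarized deformations. Let $N\subset\Lambda$
be a sublattice of signature $(a,b)$, with $a\leq1$ and
$b_2(X)-\rk N\geq3$. Then the points $t\in\fM^0$ such that $N$ embeds in
$\Pic(X_t)$ are dense in the euclidean topology. If $N$ is primitive in
$\Lambda$, the embeddings can be required to be primitive.
\end{thm}

The full statement \cite[Theorem 3.13 and Remark 3.14]{MP} is proved as
Theorem~\ref{thm:main}. There the periods are confined to a sublattice $L$
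of signature $(2,m)$, and the copies of $N$ may be confined to one orbit of
a finite index subgroup of $O(\Lambda)$, such as the monodromy group. In
this generality the locus can be empty (Example~\ref{ex:empty}), and the
assertion is that otherwise it is dense.

The proof has three steps. First, a solution of Pell's equation gives an
isometry of $\Lambda$ whose powers push a given vector towards an isotropic
line, and the lines so obtained are dense among all isotropic lines
(Lemma~\ref{lem:pell}). Second, every period is orthogonal to an isotropic
line, so a nearby period is orthogonal to a translate of the given vector.
Repeating this along a basis of $N$ settles the case $\rk N\leq m$, which
contains Theorem~\ref{thm:intro} (Proposition~\ref{prop:cut}). Finally, if
$\rk N>m$, there are more classes to impose than there are moduli. We then
use one point of the locus to construct a subspace having $L$ as a
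hyperplane, inside which only $m$ classes have to be imposed
(Proposition~\ref{prop:periods}). No Shimura varieties, ergodic theory or
reduction theory are involved.

Several ingredients come from earlier work. Pushing a vector towards the
isotropic cone is the idea of \cite[Section 3]{AV}, where the isometries
are supplied by the finite coarea of arithmetic Fuchsian groups, and where
one also passes to small rational subspaces. For the $K3$ lattice see
\cite[Section 4.8]{Hu2}. Lemma~\ref{lem:pell} is essentially contained in
the work of Amerik, Soldatenkov and Verbitsky \cite[Section 3.2.1]{ASV1},
who use parabolic isometries if the form represents zero and units of
quadratic fields if it does not. We prove it by the second construction
alone. The perturbation of a transverse hyperplane goes back to Green
\cite[Proposition 17.20]{Vo} and Oguiso \cite{Og}. In
\cite[Section 2.4]{ASV2} it is combined with homogeneous dynamics to treat
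divisors in polarized moduli spaces. The induction along an orthogonal
basis is taken from \cite{MP}, whose authors also point out that \cite{AV}
could be adapted to the polarized setting, as Matsushita did in a special
case \cite[Lemma 3.6]{Ma}. What we add is the third step, and the
observation that these elementary tools then give the whole theorem. The
general density criterion of Khelifa and Urbanik \cite{KU} is of a
different nature: it concerns rational translates, which need not preserve
the isometry class of $N$, and loci of non-negative expected dimension.

\section{Preliminaries}

We use \cite{Be,Hu1} as references for IHS manifolds. Let $\Lambda$ be the
second cohomology lattice of an IHS manifold, with its Beauville-Bogomolov
form $q(x)=(x,x)$. Its signature is $(3,n)$, where $n=b_2-3$. Put
$V:=\Lambda\otimes\R$. All orthogonal complements are taken in $V$. A
subspace or sublattice said to have signature $(a,b)$ is understood to be
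non-degenerate.

A vector of $V$ is \emph{rational} if it lies in $\Lambda\otimes\Q$, and a
subspace is rational if it is spanned by rational vectors. Sums,
intersections and orthogonal complements of rational subspaces are
rational, and a non-degenerate rational subspace has a rational orthogonal
basis. For any subspace $L\subset V$, let $\Omega_L$ be the set of oriented
positive definite planes in $L$, with the topology induced by the
Grassmannian. For a sublattice $L$ we set $\Omega_L:=\Omega_{L\otimes\R}$.

Let $\fM$ be the moduli space of marked IHS manifolds $t=(X_t,\varphi_t)$,
where $\varphi_t\colon H^2(X_t,\Z)\to\Lambda$ is an isometry. The period
map $\fp\colon\fM\to\Omega_V$ sends $t$ to the plane spanned by the real
and imaginary parts of the image under $\varphi_t$ of a symplectic form. It
is a local homeomorphism, by the local Torelli theorem
\cite[Th\'eor\`eme 5]{Be}. The Lefschetz theorem on $(1,1)$-classes gives
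\begin{equation}\label{eq:pic}
\varphi_t(\Pic(X_t))=\Lambda\cap\fp(t)^\perp .
\end{equation}

Let $h\in\Lambda$ be the class of a polarization, and let
$L\subset\Lambda$ be a sublattice of signature $(2,m)$ orthogonal to $h$.
We denote by $\fM^0_L$ a connected component of
\[
\{t\in\fp^{-1}(\Omega_L)\ :\ \varphi_t^{-1}(h)\text{ is ample}\}.
\]
The space $\fM^0$ of Theorem~\ref{thm:intro} corresponds to
$L=\Lambda\cap h^\perp$. Since ampleness is an open condition and
$\Omega_L$ is a manifold, $\fM^0_L$ is open in $\fp^{-1}(\Omega_L)$. Hence
\begin{equation}\label{eq:open}
\fp\colon\fM^0_L\longrightarrow\Omega_L
\end{equation}
is an open map, and the preimage of a dense set is dense. The same holds if
$\varphi_t^{-1}(h)$ is only required to lie in the positive cone.

From number theory we need Lagrange's theorem on Pell's equation
\cite[Section 7.8]{NZM}: \emph{if $D$ is a positive integer which is not a
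square, then $x^2-Dy^2=1$ has a solution in positive integers.}

\section{Density of Noether-Lefschetz loci}

Fix a subgroup $G\subset O(\Lambda)$ of finite index. For a non-degenerate
subspace $W\subset V$, let $G_W$ be the group of elements of $G$ which are
the identity on $W^\perp$. These elements preserve $W$. We begin by
constructing enough of them.

\begin{lem}\label{lem:pell}
Let $W\subset V$ be a non-degenerate rational subspace with $\dim W\geq3$.
Let $v\in W$ be a rational vector with $q(v)\neq0$, and let $e\in W$ be a
non-zero isotropic vector. Then every neighbourhood of $e$ contains a
non-zero real multiple of $gv$ for some $g\in G_W$.
\end{lem}

\begin{proof}
On $W_0:=W\cap v^\perp$ consider the non-degenerate form
$d(u):=-q(u)/q(v)$. Write $e=cv+u_0$ with $u_0\in W_0$. Changing the sign
of $v$ if necessary, we may assume $c\geq0$. As $e$ is isotropic and $v$
is not, we have $u_0\neq0$ and $c=\sqrt{d(u_0)}$.

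We claim that $u_0$ is a limit of rational vectors $u\in W_0$ such that
$d(u)$ is positive and is not a square in $\Q$. Since $d(u_0)\geq0$ and
$u_0$ is not a critical point of $d$, it is a limit of rational vectors $u$
with $d(u)>0$. Suppose that such a $d(u)$ is a square. As $\dim W_0\geq2$,
there is a rational $z\in W_0\cap u^\perp$ such that $s:=d(z)/d(u)$ is a
non-zero integer. Then
\[
d(u+z/j)=d(u)\,(j^2+s)/j^2 ,
\]
and $j^2+s$ is positive and not a square for all large integers $j$. This
proves the claim.

Fix $u$ as in the claim, and put $\delta:=d(u)$ and
$e_\pm:=\sqrt\delta\,v\pm u$. Since $e_+\to e$ as $u\to u_0$, it suffices
to approximate $e_+$. The vectors $e_\pm$ are isotropic and span the
non-degenerate rational plane $E:=\langle v,u\rangle$. Define a rational
endomorphism $A$ of $V$ by
\[
Av=Mu,\qquad Au=M\delta v,\qquad A|_{E^\perp}=0,
\]
where the integer $M>0$ is chosen so that $A\Lambda\subset\Lambda$ and
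$D:=M^2\delta\in\Z$. Then $Ae_\pm=\pm\sqrt D\,e_\pm$, and $D$ is not a
square. Take positive integers $x,y$ with $x^2-Dy^2=1$ and set
\[
g:=\mathrm{id}+2xyA+2y^2A^2,\qquad \varepsilon:=(x+y\sqrt D)^2>1 .
\]
The map $g$ is the identity on $E^\perp\supset W^\perp$, and it multiplies
$e_\pm$ by
\[
1\pm2xy\sqrt D+2Dy^2=(x\pm y\sqrt D)^2=\varepsilon^{\pm1}.
\]
So $g$ is an isometry of determinant $1$ with $g\Lambda\subset\Lambda$,
whence $g\in O(\Lambda)$. As $G$ has finite index, $g^j\in G_W$ for
infinitely many $j>0$. Finally,
\[
2\sqrt\delta\,\varepsilon^{-j}g^jv=e_++\varepsilon^{-2j}e_-
\longrightarrow e_+\qquad(j\to\infty).\qedhere
\]
\end{proof}

The lemma yields density whenever the expected dimension is non-negative.

\begin{prop}\label{prop:cut}
Let $W\subset V$ be a rational subspace of signature $(3,k)$. Let
$L\subset W$ be any subspace, and let $N\subset W$ be a rational subspace
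of signature $(a,b)$ with $a\leq1$. Assume that
\[
\dim N\leq k\qquad\text{and}\qquad\dim N\leq\dim L-2 .
\]
Then every non-empty open set $\cU\subset\Omega_L$ contains a plane
orthogonal to $gN$ for some $g\in G_W$.
\end{prop}

\begin{proof}
We argue by induction on $\dim N$, the case $N=0$ being trivial. Let
$N\neq0$, so that $k\geq1$ and $\dim L\geq3$. Let $v$ be a member of a
rational orthogonal basis of $N$. If $\dim N\geq2$ we choose it with
$q(v)<0$, which is possible because $a\leq1$.

Take $P\in\cU$, an oriented basis $p_1,p_2$ of $P$, and a non-zero vector
$w\in L\cap P^\perp$. The space $W\cap P^\perp$ contains $w$ and has
signature $(1,k)$. It is therefore spanned by its isotropic vectors, and
one of them, say $e$, satisfies $(w,e)\neq0$. For $z\in W$ close to $e$,
the vectors
\[
p_i-\frac{(p_i,z)}{(w,z)}\,w\qquad(i=1,2)
\]
lie in $L\cap z^\perp$. They are close to $p_1,p_2$ because $(p_i,e)=0$, so
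they span a plane belonging to $\cU$. By Lemma~\ref{lem:pell} we may take
for $z$ a non-zero multiple of $gv$, with $g\in G_W$. Thus $\cU$ meets
$\Omega_{L'}$, where $L':=L\cap(gv)^\perp$.

If $\dim N=1$ we are done. Otherwise $W':=W\cap(gv)^\perp$ is rational of
signature $(3,k-1)$, and it contains $L'$ and $N':=g(N\cap v^\perp)$. Here
$\dim L'\geq\dim L-1$, and $N'$ is rational of signature $(a,b-1)$. By
induction there are $Q\in\cU\cap\Omega_{L'}$ and $g'\in G_{W'}\subset G_W$
with $Q\perp g'N'$. Since $g'$ fixes $gv$ and $Q\perp gv$, the plane $Q$ is
orthogonal to $g'gN=\R\,gv\oplus g'N'$.
\end{proof}

We next remove the restriction on the dimension of $L$.

\begin{prop}\label{prop:periods}
Let $L,N\subset V$ be rational subspaces of signatures $(2,m)$ and $(a,b)$,
with $a\leq1$ and $\dim V-\dim N\geq3$. Then the set
\[
\cD:=\{Q\in\Omega_L\ :\ Q\perp gN\text{ for some }g\in G\}
\]
is empty or dense in $\Omega_L$. It is dense if $\dim N\leq m$.
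\end{prop}

\begin{proof}
If $\dim N\leq m$, apply Proposition~\ref{prop:cut} with $W=V$. If $m=0$,
the only plane in $L$ is $L$ itself and there is nothing to prove. So
assume that $1\leq m<\dim N\leq n$ and that $\cD\neq\emptyset$.

The set $\cD$ does not change when $N$ is replaced by a $G$-translate. We
may thus assume that $L\cap N^\perp$ contains a positive definite plane.
Being rational, it then contains a rational one, which we call $P$. The
space $N^\perp$ is non-degenerate of dimension at least $3$, so there is a
rational vector $v\in N^\perp\cap P^\perp$ with $q(v)\neq0$.

Let $\pr\colon V\to L^\perp$ be the orthogonal projection. We first arrange
that $q(\pr v)>0$. The spaces $L^\perp$ and $L\cap P^\perp$ have signatures
$(1,n-m)$ and $(0,m)$. Choose real vectors $f\in L^\perp$ and
$l\in L\cap P^\perp$ with $q(f)=1$ and $q(l)=-1$. Then $e:=f+l$ is an
isotropic vector of $P^\perp$ with $q(\pr e)>0$. Lemma~\ref{lem:pell},
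applied to the space $P^\perp$ of dimension $n+1\geq3$, gives
$\gamma\in G$ which fixes $P$ pointwise and satisfies $q(\pr\gamma v)>0$.
We replace $(N,v)$ by $(\gamma N,\gamma v)$, which keeps $P$, $v$ and $N$
mutually orthogonal.

Now consider the rational subspaces
\[
W:=L\oplus\R v,\qquad T:=P\oplus\R v\subset W\cap N^\perp,\qquad
N':=W\cap T^\perp .
\]
Since $q(\pr v)>0$, the signature of $W$ is $(3,m)$. That of $T$ is $(3,0)$
or $(2,1)$, so that of $N'$ is $(0,m)$ or $(1,m-1)$. Hence
Proposition~\ref{prop:cut} applies to $W$, $L$ and $N'$: the planes
$Q\in\Omega_L$ orthogonal to $gN'$ for some $g\in G_W$ are dense. As
$gW=W$, such a plane satisfies
\[
Q\subset W\cap(gN')^\perp=gT\subset(gN)^\perp ,
\]
and so it belongs to $\cD$.
\end{proof}

It remains to pass from periods to varieties.

\begin{defn}\label{def:nl}
Let $L\subset\Lambda$, of signature $(2,m)$, and $\fM^0_L$ be as in
Section 2, and let $N\subset\Lambda$ be a sublattice. The
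\emph{Noether-Lefschetz loci} of $N$ are
\begin{align*}
\fD_N&:=\{t\in\fM^0_L\ :\ N\text{ admits a primitive embedding in }
\Pic(X_t)\},\\
\fD_{N,G}&:=\{t\in\fM^0_L\ :\ \varphi_t^{-1}(gN)\subset\Pic(X_t)
\text{ for some }g\in G\}.
\end{align*}
\end{defn}

\begin{thm}\label{thm:main}
Let $N\subset\Lambda$ have signature $(a,b)$, with $a\leq1$ and
$\rk\Lambda-\rk N\geq3$. Then each of the loci $\fD_N$ and $\fD_{N,G}$ is
either empty or dense in $\fM^0_L$ for the euclidean topology. If
$\rk N\leq m$, then $\fD_{N,G}$ is dense.
\end{thm}

\begin{proof}
By \eqref{eq:pic}, the locus $\fD_{N,G}$ is the preimage under the open map
\eqref{eq:open} of the set $\cD$ attached to $L\otimes\R$ and $N\otimes\R$.
The assertions about it therefore follow from
Proposition~\ref{prop:periods}.

Suppose that $t\in\fD_N$, and let $N_0\subset\Lambda$ be the image under
$\varphi_t$ of a primitive copy of $N$ in $\Pic(X_t)$. By \eqref{eq:pic},
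$N_0$ is primitive in $\Lambda$, and so are its translates. Hence
$t\in\fD_{N_0,G}\subset\fD_N$, and $\fD_{N_0,G}$ is dense by the first
part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Take $L=\Lambda\cap h^\perp$, so that $m=b_2(X)-3\geq\rk N$. By
Theorem~\ref{thm:main} the locus $\fD_{N,G}$ is dense. At each of its
points some $\varphi_t^{-1}\circ g$ embeds $N$ in $\Pic(X_t)$, primitively
if $N$ is primitive in $\Lambda$.
\end{proof}

When $\rk N>m$, the empty case of Theorem~\ref{thm:main} does occur, even
for primitive $N$.

\begin{ex}\label{ex:empty}
Let $\Lambda=U^3\oplus E_8(-1)^2$ be the $K3$ lattice. It has a primitive
sublattice $N\cong U\oplus E_8(-1)^2\oplus\langle-2\rangle$, of signature
$(1,18)$. If $e,f$ is the standard basis of $U$ and $x\in E_8(-1)$ has
square $-6$, then $e$ and $e+3f+x$ span a primitive copy of $U(3)$ in
$U\oplus E_8(-1)$. So $\Lambda$ also has a primitive sublattice
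$L\cong U(3)^2$, of signature $(2,2)$, which is the transcendental lattice
of a projective $K3$ surface.

Suppose that $t\in\fD_N\subset\fM^0_L$. The transcendental lattice $T$ of
$X_t$ has rank at least $2$, and its bilinear form is divisible by $3$
because $\varphi_t(T)\subset L$. It is also primitive in the orthogonal
complement $K$ of a primitive copy of $N$, and $K$ has rank $3$ and
discriminant $\pm2$. Thus $T/3T$ is a totally isotropic subspace of
dimension at least $2$ in the non-degenerate three-dimensional space
$K/3K$, which is impossible. Hence $\fD_N=\emptyset$.
\end{ex}

\end{document}
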